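# Unique expansions in number systems: a valuation criterion for every base and a polynomial-time test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konyagin, Protasov and Talambutsa characterized the sets of $n$ digits that give unique expansions in base $n$ through the zeros of a trigonometric polynomial, and deduced an arithmetic criterion for prime $n$. We prove an arithmetic criterion for every $n$: uniqueness depends only on the $p$-adic valuations, $p\mid n$, of the differences of the digits. This gives a test that runs in time polynomial in the binary length of the input, uniformly in $n$. With fewer than $n$ digits the problem is PSPACE-complete, even for a fixed base. We also extend the prime-base criterion to all expanding integer matrices of prime determinant, proving a conjecture of Lagarias and Wang.

## 1. Introduction

Let $n\ge2$ and let $D\subset\mathbb Z$ be finite. Call $D$ *unambiguous* in base $n$ if all the sums
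$$D_k=D+nD+\dots+n^{k-1}D$$
are direct, that is, different digit strings of equal length represent different integers. This property is invariant under translation of $D$. When $\min D=0$ it is the uniqueness property of [KPT]. It holds exactly when the maps $x\mapsto nx+a$, $a\in D$, freely generate a semigroup [KPT], and it forces $|D|\le n$. Unambiguous sets with $|D|=n$ are also called *tile digit sets* [LW1].

### Previous results

Honkala [Ho] proved that unambiguity is decidable. For $|D|=n$ the following is known.

* **Fourier criteria.** The main theorem of [KPT] says that $D$ is unambiguous if and only if the zeros of $\sum_{a\in D}e^{-2\pi i a t}$ contain a finite cut set of the $n$-ary tree. Earlier forms appear in [Ke], [Pro] and [LLR1]. An and He [AH] recently extended this criterion to all dimensions.
* **Special bases.** Arithmetic descriptions of $D$ are known for prime $n$ [Ke, KPT], for $n=p^\alpha$ [LW2], for $n=pq$ [LR], and for $n=p^\alpha q$ [LLR2].
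* **Iterates.** Li and Rao [LiR] showed that $D$ is unambiguous if and only if some iterate $D_N$ has "skew-product form". An and He [AH] proved this in all dimensions, and showed that on the line one can take $N=1+\lfloor\log_2\operatorname{diam}D\rfloor$.

For digits of $L$ bits, the carry automaton and the iterate $D_N$ have size exponential in $L$. The Fourier criterion, applied to one root of unity of each relevant order, needs up to about $L^{\omega}$ evaluations, where $\omega$ is the number of distinct prime factors of $n$. To my knowledge, no test that is polynomial uniformly in $n$ was known.

### New results

Write $n=\prod p^{\alpha_p}$, let $v_p$ be the $p$-adic valuation, and put $\Delta=(D-D)\setminus\{0\}$. A *family* is a tuple $(\delta_j)_{j\in J}$ of elements of $\Delta$, indexed by a finite nonempty set $J\subset\mathbb Z_{\ge0}$. Thus $D$ is unambiguous if and only if $\sum_{j\in J}n^j\delta_j\ne0$ for every family.

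Let $S_p=S_p(D)$ be the set of $t\ge0$ such that, within each residue class modulo $p^t$, the elements of $D$ are equally distributed among the $p$ classes modulo $p^{t+1}$. Every $t\in S_p$ equals $v_p(\delta)$ for some $\delta\in\Delta$.

Call a family *bad* if, for every prime $p\mid n$, the minimum of $v_p(n^j\delta_j)$ over $j\in J$ is attained at some $j$ with $v_p(\delta_j)\notin S_p$.

**Theorem 1.** *Let $n\ge 2$ and $|D|=n$. The following are equivalent.*

*(a) $D$ is unambiguous in base $n$.*

*(b) For every family there is a prime $p\mid n$ such that the minimum of $v_p(n^j\delta_j)$ is attained at exactly one $j\in J$.*

*(c) For each $p\mid n$ the elements of $S_p$ are distinct modulo $\alpha_p$, and there is no bad family with $|J|\le\omega$.*

By (b), unambiguity depends only on the set of vectors $(v_p(\delta))_{p\mid n}$, $\delta\in\Delta$. For $n=p$, condition (b) says that all differences have the same valuation, which is the prime-base theorem of [KPT].

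For $n=p^\alpha q^\beta$, the second part of (c) amounts to two conditions:

1. Every $\delta\in\Delta$ has $v_p(\delta)\in S_p$ or $v_q(\delta)\in S_q$.
2. If $\delta,\delta'\in\Delta$, $v_p(\delta)\notin S_p$ and $v_q(\delta')\notin S_q$, then no integer $j\neq0$ satisfies $v_p(\delta/\delta')/\alpha\le j\le v_q(\delta/\delta')/\beta$.

The hypothesis $|D|=n$ is needed. The set $\{0,2,5\}$ is unambiguous in base $5$, but $\delta_0=5$, $\delta_1=2$ violates (b).

**Theorem 2.** *There is a deterministic algorithm which, given $n$ distinct integers in binary, decides whether they form an unambiguous set in base $n$, in time polynomial in the length of the input.*

In particular, Klarner's freeness problem [Kl] for $n$ integer affine maps of slope $n$ is in P. Unless P = PSPACE, the restriction on the number of digits cannot be dropped.

**Theorem 3.** *There are constants $m_0<n_0$ such that it is PSPACE-complete to decide whether $m_0$ integers, given in binary, form an unambiguous set in base $n_0$.*

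Finally, let $M$ be an expanding integer $d\times d$ matrix, meaning that all its eigenvalues have modulus greater than $1$. For $D\subset\mathbb Z^d$, define $D_k$ and unambiguity with $M$ in place of $n$. When $|D|=|\det M|$, unambiguity is equivalent to the associated self-affine set having positive measure [LW1].

**Theorem 4.** *Let $|\det M|=p$ be prime, and let $0\in D\subset\mathbb Z^d$ with $|D|=p$. Then $D$ is unambiguous if and only if $D=M^rD'$ for some $r\ge0$ and some complete residue system $D'$ of $\mathbb Z^d/M\mathbb Z^d$.*

This proves the conjecture of Lagarias and Wang that tile digit sets for a prime determinant are standard ([LW2]; see also [KL]). It was known when $p\mathbb Z^d\not\subset M^2\mathbb Z^d$ [LW2, Li], when $D$ spans $\mathbb R^d$ [HL], and in some small cases [KL].

Two ingredients come from recent preprints. Lemma 7 is the key step in Prajapati's proof of the Coven–Meyerowitz conjecture [Pra], and Lemma 8 is a form of the finite zero-covering theorem of [AH]. Both are proved in full below, so nothing here relies on an unpublished result.

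## 2. Factorizations of cyclic groups

Let $G$ be a cyclic group of order $N$ and let $p\mid N$ be prime. For $x\in G$ put $v_p(x)=\sup\{t:x\in p^tG\}$. This depends only on the *$p$-component* of $x$, its projection to the Sylow $p$-subgroup, and it is $\infty$ when that component is zero.

For $A\subset G$, let $S_p(A)$ be the set of $t$ with $0\le t<v_p(N)$ such that, within each coset of $p^tG$, the set $A$ is equally distributed among the $p$ cosets of $p^{t+1}G$. For a character $\chi$ write $\chi(A)=\sum_{a\in A}\chi(a)$. The cyclotomic polynomial $\Phi_{p^{t+1}}(z)$ equals $\sum_{i<p}z^{ip^t}$. Hence $t\in S_p(A)$ if and only if $\chi(A)=0$ for one, equivalently every, character $\chi$ of order $p^{t+1}$.

We write $A_1\oplus\dots\oplus A_r=G$ if each element of $G$ is uniquely a sum $a_1+\dots+a_r$ with $a_i\in A_i$. The main step toward Theorem 1 is the following.

**Theorem 5.** *Let $A_1\oplus\dots\oplus A_r=G$, and let $\delta_i\in A_i-A_i$ be not all zero. Then there are a prime $p\mid N$ and an index $i$ such that*
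$$v_p(\delta_i)\in S_p(A_i)\qquad\text{and}\qquad v_p(\delta_i)<v_p(\delta_l)\quad\text{for all }l\ne i.$$

We call such a pair $(p,i)$ a *witness*. For $r=2$ the theorem sharpens Sands' theorem [Sa] that nonzero differences of the two factors never have the same order.

**Lemma 6** (cf. [CM, Lemma 2.1]). *If $A_1\oplus\dots\oplus A_r=G$, then the sets $S_p(A_i)$ partition $\{0,\dots,v_p(N)-1\}$, and $|S_p(A_i)|=v_p(|A_i|)$.*

*Proof.* Every nontrivial character satisfies $\prod_i\chi(A_i)=0$, so each $t<v_p(N)$ lies in some $S_p(A_i)$. Represent $A_i$ by nonnegative integers. The polynomial $\sum_{a\in A_i}z^a$ is divisible by $\prod_{t\in S_p(A_i)}\Phi_{p^{t+1}}(z)$. Setting $z=1$ gives $|S_p(A_i)|\le v_p(|A_i|)$. Since $\sum_i v_p(|A_i|)=v_p(N)$, both claims follow. ∎

**Lemma 7** (Prajapati [Pra]). *Let $A\oplus B=G$ with $0\in S_p(A)$, and let $P$ be the Sylow $p$-subgroup of $G$. For every coset $C$ of $pG$, the set $A+(B\cap C)$ is invariant under translation by $P$.*

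*Proof.* Write $G=P\times H$, let $g$ generate $P$, and put $P_1=pP$ and $G_1=pG=P_1\times H$. Decompose
$$A=\bigcup_{i=0}^{p-1}(ig+A_i),\qquad B=\bigcup_{j=0}^{p-1}(jg+B_j),\qquad A_i,B_j\subset G_1 .$$
Since $0\in S_p(A)$, all $|A_i|$ equal $|A|/p$. Identify each set $X$ with the element $\sum_{x\in X}[x]$ of the integral group ring. Put $F_{ij}=A_iB_j\in\mathbb Z[G_1]$. Its coefficients are $0$ or $1$, because $A+B$ is direct.

Let $\psi$ be a character of $G_1$ of order $e>1$, and let $K$ be the $e$-th cyclotomic field. For each $z$ with $z^p=\psi(pg)$, the character $\psi$ extends to $G$ by $g\mapsto z$. Therefore
$$\Big(\sum_i z^i\psi(A_i)\Big)\Big(\sum_j z^j\psi(B_j)\Big)=0. \tag{1}$$

If $\psi(pg)\ne1$, then $z$ has degree $p$ over $K$. So all $\psi(A_i)$ vanish or all $\psi(B_j)$ vanish, and $\psi(F_{ij})=0$ for all $i,j$. It follows that $F_{ij}$ is $P_1$-invariant, so $F_{ij}=P_1f_{ij}$ for a set $f_{ij}\subset H$.

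If $\psi(pg)=1$, then $p\nmid e$ and $\Phi_p$ is irreducible over $K$. Taking $z$ to be a primitive $p$-th root of unity in (1) shows that $\psi(A_i)$ is independent of $i$ or $\psi(B_j)$ is independent of $j$. Taking $z=1$ shows that $\sum_{i,j}\psi(F_{ij})=0$.

For the trivial character, $\psi(A_i)$ is independent of $i$ and $\sum_{i,j}\psi(F_{ij})=p|G_1|$. Fourier inversion now gives
$$f_{ij}+f_{kl}=f_{il}+f_{kj},\qquad \sum_{i,j}f_{ij}(h)=p\quad(h\in H),$$
where $f_{ij}(h)$ is the coefficient of $[h]$.

Fix $h$. The $0$–$1$ matrix $(f_{ij}(h))$ has the form $(u_i+w_j)$. If neither $u$ nor $w$ were constant, it would take at least three values. As it has exactly $p$ ones, they form one full row or one full column. Hence
$$f_{ij}=X_i+Y_j,$$
where the sets $X_0,\dots,X_{p-1},Y_0,\dots,Y_{p-1}$ partition $H$. Put $X=\sum X_i$ and $Y=\sum Y_j$.

From $F_{ij}F_{kl}=F_{il}F_{kj}$ we get $f_{ij}f_{kl}=f_{il}f_{kj}$ in $\mathbb Z[H]$, that is, $(X_i-X_k)(Y_l-Y_j)=0$. Summing over $i$ and $l$ gives $XY\equiv0\pmod p$. Since $X+Y=H$, we obtain $X^2\equiv|X|\cdot H$, and so
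$$\sum_{x\in X}[px]\equiv X^p\equiv|X|^{p-1}\cdot H\pmod p .$$
Multiplication by $p$ permutes $H$, so $X$ is empty or all of $H$.

If $X=H$, then $f_{ij}=X_i$, so $|A_i||B_j|$ is independent of $j$. This gives $0\in S_p(B)$, contrary to Lemma 6. Thus $f_{ij}=Y_j$, and $AB_j=\sum_i[ig]P_1Y_j=PY_j$ is $P$-invariant. ∎

**Sliding.** Let $A_1\oplus\dots\oplus A_r=G$. Let $o(p)$ be the unique index with $0\in S_p(A_{o(p)})$, and let $i\ne o(p)$. A *$p$-slide* of $A_i$ translates each piece $A_i\cap C$, where $C$ is a coset of $pG$, by an arbitrarily chosen element $s_C\in P$.

Apply Lemma 7 with $B=A_i$ and with $A$ the sum of the other factors. It shows that a $p$-slide leaves the group-ring product $A_1\cdots A_r=G$ unchanged. Consequently **a slide is injective on $A_i$ and produces another factorization of $G$**. For $q\ne p$, it changes no $q$-component, and hence no set $S_q(A_l)$.

*Proof of Theorem 5.* Take a counterexample with $N$ minimal, and write $\delta_i=a_i-a_i'$ with $a_i,a_i'\in A_i$. When a factor is slid, the points $a_i,a_i'$ move with it. By injectivity, a nonzero difference stays nonzero.

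**Step 1: $v_p(\delta_{o(p)})=0$ for every $p\mid N$.**

Suppose instead that $\delta_o\in pG$, where $o=o(p)$. Translate $A_o$ so that $a_o,a_o'\in pG$. Among the $\delta_l$ lying in $pG$, choose one with least $v_p$, and let $y\in pP$ be its $p$-component.

Slide the factors $A_i$, $i\ne o$, one after another, to sets $A_i^*\subset pG$. If $\delta_i\in pG$, then $a_i$ and $a_i'$ lie in the same piece, so the new difference $\delta_i^*$ equals $\delta_i$. Otherwise they lie in different pieces, and we choose the translations so that $\delta_i^*$ has $p$-component $y$. Put $A_o^*=A_o\cap pG$ and $\delta_o^*=\delta_o$. Then
$$A_1^*\oplus\dots\oplus A_r^*=pG,$$
and the $\delta_i^*$ are not all zero.

Let $v^*$ and $S^*$ denote valuations and level sets computed in the cyclic group $pG$. Then $v_p^*=v_p-1$, and $v_q^*=v_q$ for $q\ne p$. We claim that for all $i$,
$$S_q^*(A_i^*)=S_q(A_i)\quad(q\ne p),\qquad S_p^*(A_i^*)=\{t-1:\ t\in S_p(A_i),\ t\ge1\}. \tag{2}$$
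The first equality holds for $i\ne o$ because $q$-components are unchanged, and then for $i=o$ by Lemma 6. For the second, equal distribution at a level $t\ge1$ passes to each piece $A_i\cap C$, and hence to disjoint unions of translates of pieces. This gives the inclusion $\supset$ for every $i$. By Lemma 6 both sides partition the same set as $i$ varies, so equality holds.

By minimality of $N$, the new factorization has a witness $(q,i)$. If $q\ne p$, then by (2) it is a witness for the original one.

Suppose $q=p$. The minimum of the $v_p(\delta_l^*)$ is $v_p(y)$, and it is attained only once. If some $\delta_l$ were outside $pG$, it would be attained at least twice. So $\delta_l^*=\delta_l$ for all $l$, and by (2) the pair $(p,i)$ is again a witness for the original factorization. This contradiction proves Step 1.

**Step 2.** Let $p\mid N$. By Step 1, $v_p(\delta_{o(p)})=0\in S_p(A_{o(p)})$. Since $(p,o(p))$ is not a witness, there is an index $i\ne o(p)$ with $v_p(\delta_i)=0$. The points $a_i,a_i'$ then lie in different cosets of $pG$, so a $p$-slide of $A_i$ can give $\delta_i$ any $p$-component. Choose the slide so that $\delta_1+\dots+\delta_r$ has $p$-component zero.

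This changes nothing at the other primes, so we can do it for each $p\mid N$ in turn. We end with a factorization of $G$ and differences $\delta_i$, not all zero, whose sum is zero. This contradicts directness. ∎

## 3. Proof of Theorem 1

We use two published results.

* If $D\subset\mathbb Z$ has $n$ elements and is unambiguous in base $n$, then $D\oplus T=\mathbb Z$ for some $T\subset\mathbb Z$ ([LW1, Theorem 1.1] with [LLR2, Theorem 1.2]).
* If a finite set $A$ satisfies $A\oplus T=\mathbb Z$, then $T$ is periodic ([Ne]; see [CM, Lemma 1.2]).

**(a) ⇒ (c).** Fix $k$. The set $D_k$ has $n^k$ elements and is unambiguous in base $n^k$. By the two results above, there are $N$ and $C$ with
$$D\oplus nD\oplus\dots\oplus n^{k-1}D\oplus C=\mathbb Z/N\mathbb Z. \tag{3}$$
The period $N$ may be replaced by any multiple. So we may assume that $v_p(N)>v_p(n^j\delta)$ for all $p\mid n$, $j<k$ and $\delta\in\Delta$. Reduction modulo $N$ then preserves these valuations, and
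$$S_p(n^jD)=S_p+j\alpha_p\qquad(p\mid n,\ j<k).$$
By Lemma 6 these sets are disjoint for different $j$. Since $k$ is arbitrary, the elements of $S_p$ are distinct modulo $\alpha_p$. (This part is also in [LLR1].)

Now take any family, and choose $k>\max J$. Apply Theorem 5 to (3), with the difference $n^j\delta_j$ in the factor $n^jD$ for $j\in J$, and the difference $0$ in every other factor.

The witness has finite valuation, so it is a pair $(p,j)$ with $j\in J$. Since $S_p(n^jD)\ne\emptyset$, Lemma 6 gives $p\mid n$. Thus $j$ is the only index minimizing $v_p(n^j\delta_j)$, and $v_p(\delta_j)\in S_p$. So the family is not bad.

**(c) ⇒ (b).** Every bad family contains a bad subfamily with at most $\omega$ members: for each $p\mid n$, keep one minimizing index $j$ with $v_p(\delta_j)\notin S_p$. So under (c) no family is bad.

Given a family, there is therefore a prime $p\mid n$ for which every minimizing index $j$ has $v_p(\delta_j)\in S_p$. Two minimizing indices $i\ne j$ would give $v_p(\delta_i)-v_p(\delta_j)=(j-i)\alpha_p$. These would be distinct elements of $S_p$ congruent modulo $\alpha_p$, which (c) excludes.

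**(b) ⇒ (a).** A sum in which exactly one term has the least $p$-adic valuation is nonzero. ∎

## 4. Proof of Theorem 2

Let $L$ be the bit length of $\operatorname{diam}D$. The input has length at least $n$, so it suffices to work in time polynomial in $n$ and $L$.

Factor $n$ and compute all $v_p(\delta)$ for $p\mid n$ and $\delta\in\Delta$. These are less than $L$. Compute each $S_p\subset[0,L)$ by counting residues. If two elements of some $S_p$ are congruent modulo $\alpha_p$, answer "ambiguous".

Otherwise $|S_p|\le\alpha_p$, and by Theorem 1 it remains to decide whether there is a bad family with at most $\omega$ members. Shifting $J$ preserves badness, so we may assume $\min J=0$. An index $j\ge L$ then never minimizes $v_p(n^j\delta_j)$ and can be deleted. We therefore look for bad families with positions
$$0\le j_1<\dots<j_k<L,\qquad k\le\omega. \tag{4}$$
In this section $\delta_c$ denotes the difference at position $j_c$.

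Exhaustive search is too slow. We split the search into polynomially many cases and solve each by a monotone descent.

**Patterns.** A *pattern* consists of an integer $k$ with $1\le k\le\omega$ and, for each $p\mid n$,

* an index $c(p)\in\{1,\dots,k\}$, and
* a nonincreasing map $\theta_p:S_p\to\{1,\dots,k+1\}$.

Given a pattern, let $\Delta_c$ be the set of $\delta\in\Delta$ such that, for every $p\mid n$,
$$v_p(\delta)\in S_p\quad\Longrightarrow\quad c\ne c(p)\ \text{ and }\ c\ge\theta_p(v_p(\delta)).$$
For $\mathbf j=(j_1,\dots,j_k)$ put
$$x_p(\mathbf j)=\min\{\alpha_p\,j_{\theta_p(t)}+t:\ t\in S_p,\ \theta_p(t)\le k\},$$
with $\min\emptyset=\infty$. Say that $\mathbf j$ *solves* the pattern if it satisfies (4) and, for each $c=1,\dots,k$, the condition

$(*_c)$ some $\delta\in\Delta_c$ satisfies $\alpha_pj_c+v_p(\delta)\le x_p(\mathbf j)$ for all $p$ with $c(p)=c$.

**Claim 1.** *A bad family with positions (4) exists if and only if some pattern has a solution.*

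Let $\mathbf j$ solve a pattern, and let $\delta_c$ be given by $(*_c)$. Fix $p$. By the definition of $\Delta_{c(p)}$ we have $v_p(\delta_{c(p)})\notin S_p$. If $t=v_p(\delta_c)\in S_p$ for some $c$, then $c\ge\theta_p(t)$, so
$$\alpha_pj_c+t\ \ge\ \alpha_pj_{\theta_p(t)}+t\ \ge\ x_p(\mathbf j)\ \ge\ \alpha_pj_{c(p)}+v_p(\delta_{c(p)}).$$
Hence the minimum at $p$ is attained by a difference whose valuation is outside $S_p$. So the family is bad.

Conversely, take a bad family and put $m_p=\min_c(\alpha_pj_c+v_p(\delta_c))$. Let $c(p)$ be a minimizing index with $v_p(\delta_{c(p)})\notin S_p$. Let $\theta_p(t)$ be the least $c$ with $\alpha_pj_c+t\ge m_p$, or $k+1$ if there is none. Then $\theta_p$ is nonincreasing, $\delta_c\in\Delta_c$ for all $c$, and $x_p(\mathbf j)\ge m_p$. So $\mathbf j$ solves this pattern.

**Claim 2.** *Solvability of a given pattern can be decided in polynomial time.*

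We use the standard descent for max-closed constraints (cf. [JC]). Start with $\mathbf j=(L-1,\dots,L-1)$. While there is an index $c$ such that $(*_c)$ fails, or such that $c<k$ and $j_c\ge j_{c+1}$, decrease $j_c$ by $1$. If a coordinate becomes negative, report that there is no solution. If the loop ends otherwise, $\mathbf j$ is a solution.

To justify the negative answer, we show that every solution $\mathbf j^*$ satisfies $\mathbf j^*\le\mathbf j$ coordinatewise throughout. This holds at the start. Suppose $\mathbf j^*\le\mathbf j$ and $j_c^*=j_c$. If $c<k$, then $j_c<j_{c+1}^*\le j_{c+1}$. Also $(*_c)$ holds for $\mathbf j$, because each $x_p$ is nondecreasing in every coordinate. So $j_c$ is not the coordinate decreased.

There are at most $kL$ steps, and each takes polynomial time since $|\Delta|<n^2$.

**Claim 3.** *There are at most $n^5$ patterns.*

Their number is at most
$$\omega^{\omega+1}\prod_{p\mid n}\binom{\omega+\alpha_p}{\alpha_p}.$$
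The identity $\sum_{a\ge0}\binom{\omega+a}{a}p^{-a}=(1-1/p)^{-\omega-1}$ gives
$$\binom{\omega+\alpha_p}{\alpha_p}\le p^{\alpha_p}(1-1/p)^{-\omega-1}.$$
The $i$-th smallest prime factor of $n$ is at least $i+1$. Hence $\prod_{p\mid n}(1-1/p)^{-1}\le\omega+1$ and $(\omega+1)!\le n$. Since $m^m\le(m!)^2$ for all $m\ge1$, we have $(\omega+1)^{\omega+1}\le n^2$. The number of patterns is therefore at most $n^2\cdot n\cdot n^2$.

The algorithm runs the descent for every pattern, and answers "ambiguous" exactly when it finds a solution. By Theorem 1 and the three claims, it is correct and runs in polynomial time. ∎

## 5. Proof of Theorem 3

A set $D$ is ambiguous if and only if there are $\delta_0,\dots,\delta_k\in D-D$, with $\delta_0\ne0$, such that the *carries*
$$c_0=0,\qquad c_{j+1}=(c_j+\delta_j)/n$$
are all integers and $c_{k+1}=0$. Since $|c_j|\le\operatorname{diam}D$, the differences can be guessed one at a time in polynomial space. By Savitch's theorem, the problem is in PSPACE.

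**Queue machines.** A *queue machine* has states $0,\dots,u-1$, symbols $0,\dots,s-1$, and one rule $(a,x)\mapsto(a',x')$ for each state $a\ne0$ and symbol $x$. The rule for $(a,x_0)$ sends the configuration $(a;x_0,\dots,x_{w-1})$ to $(a';x_1,\dots,x_{w-1},x')$.

Fix a PSPACE-complete language. There are a fixed queue machine and a polynomial-time map from inputs to configurations $C_0$, with nonzero state, such that:

* on a yes-instance, the run from $C_0$ reaches $(0;0,\dots,0)$;
* on a no-instance, it never reaches state $0$.

To see this, take a deterministic one-tape Turing machine deciding the language in polynomial space. Write its successive configurations one after another, padded to a common polynomial length $w$ and separated by a marker. Repeat a halting configuration forever. By the usual tableau construction, the resulting sequence satisfies $y_{i+w}=f(y_{i-2},y_{i-1},y_i)$ for a fixed function $f$.

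Encode its letters by nonzero symbols. The queue machine keeps $y_{i-2},y_{i-1}$ in its state and $y_i,\dots,y_{i+w-1}$ in its queue. Once it reads a letter containing the accepting state, it appends only zeros, and it enters state $0$ when it first reads a zero. At that moment the queue consists of zeros.

**The digits.** Put
$$h=(u-1)s+1,\qquad b=2us,\qquad n=hb.$$
Encode a configuration $C=(a;x_0,\dots,x_{w-1})$ by the integer $\langle C\rangle=a+u\sum_ix_in^i$. Number the rules $\tau=1,\dots,h-1$. For the rule $\tau:(a,x)\mapsto(a',x')$ put
$$R_\tau=-(a+ux)+na'+un^wx',$$
and put $R_0=n\langle C_0\rangle$. If rule $\tau$ sends $C$ to $C'$, then
$$\langle C\rangle+R_\tau=n\langle C'\rangle. \tag{5}$$

The numbers $a+ux$ are distinct and lie in $[1,b/2)$. So the residues of $\pm R_\tau$ modulo $b$, for $\tau\ge1$, are nonzero and pairwise distinct, while $R_0$ is a nonzero multiple of $b$. Let
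$$D=\{\tau,\ \tau+hR_\tau:\ 0\le\tau<h\}.$$
This set has $2h<n$ elements and is computable in polynomial time. The elements of $D-D$ divisible by $h$ are $0$ and the numbers $\pm hR_\tau$.

Consider a sequence of integer carries with $\delta_0\ne0$. Since $n\mid\delta_0$, we have $\delta_0=\pm hR_0$. After changing all signs if necessary, $c_1=h\langle C_0\rangle$.

Suppose $c_j=h\langle C\rangle$, where $C$ has state $a\ne0$ and first symbol $x_0$. The condition $n\mid c_j+\delta_j$ says that $h\mid\delta_j$ and $\delta_j/h\equiv-(a+ux_0)\pmod b$. Its only solution is $\delta_j=hR_\tau$, where $\tau$ is the rule that applies to $C$. By (5), $c_{j+1}=h\langle C'\rangle$.

So the carries follow the run of the machine, and they return to $0$ exactly on the yes-instances. Since PSPACE is closed under complement, the theorem follows with $m_0=2h$ and $n_0=hb$. ∎

## 6. Proof of Theorem 4

For a character $\chi$ of $\mathbb Z^d$ and a finite set $E$, write $\chi(E)=\sum_{x\in E}\chi(x)$.

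**Lemma 8** (An and He [AH]). *Let $M$ be expanding and let $D$ be unambiguous with $|D|=|\det M|$. There is no infinite sequence of characters $\chi_0=1$, $\chi_1\ne1$, $\chi_2,\dots$ of $\mathbb Z^d$ with $\chi_k\circ M=\chi_{k-1}$ and $\chi_k(D)\ne0$ for all $k\ge1$.*

The Noetherian step below is that of [AH]. The counting before it is modelled on the Welch index argument for cellular automata [He].

*Proof.* Put $m=|\det M|$. Call a finite set $E\subset\mathbb Z^d$ *admissible* if $E+D_k$ is direct for all $k$. The set $\{0\}$ is admissible.

Since $M$ is expanding, the sets $M^{-k}D_k$ are uniformly bounded and $M^{-k}\to0$. So there is an integer $\rho$, independent of $E$, such that $E+D_k\subset M^k[-\rho,\rho)^d$ for all large $k$. The latter set contains exactly $(2\rho)^dm^k$ integer points. Hence every admissible set has at most $(2\rho)^d$ elements. Fix an admissible $E$ of maximal size.

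For each $k$ and each $y\in\mathbb Z^d$, the set $\{z\in\mathbb Z^d:y+M^kz\in E+D_k\}$ is admissible, because $E+D_k+M^kD_l$ is direct for all $l$. So each of the $m^k$ classes modulo $M^k\mathbb Z^d$ contains at most $|E|$ points of $E+D_k$. As $|E+D_k|=m^k|E|$, each contains exactly $|E|$.

Suppose the sequence $(\chi_k)$ exists. For $k\ge1$, the character $\chi_k$ is nontrivial but is trivial on $M^k\mathbb Z^d$. Therefore
$$0=\chi_k(E+D_k)=\chi_k(E)\prod_{i=1}^k\chi_i(D),$$
and so $\chi_k(E)=0$.

The group ring $\mathbb C[\mathbb Z^d]$ is Noetherian. Thus, for some $l\ge1$, the set $M^lE$ lies in the ideal generated by $E,ME,\dots,M^{l-1}E$. The ring homomorphism defined by $\chi_l$ kills these generators, since $\chi_l(M^iE)=\chi_{l-i}(E)$. But $\chi_l(M^lE)=|E|\ne0$, a contradiction. ∎

*Proof of Theorem 4.* A complete residue system is unambiguous, and applying $M^{\pm1}$ preserves unambiguity. This proves sufficiency.

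Conversely, let $D$ be unambiguous. Since $\bigcap_rM^r\mathbb Z^d=\{0\}$, we may replace $D$ by some $M^{-r}D\subset\mathbb Z^d$ and assume that there is $x\in D\setminus M\mathbb Z^d$. Suppose that $D$ is not a complete residue system. We construct a sequence forbidden by Lemma 8.

By the formula for $\Phi_{p^k}$, a vanishing sum of roots of unity of $p$-power order splits into full cosets of the group $\mu_p$ of $p$-th roots of unity. Since $|D|=p$ and $0\in D$, this has the following consequence.

> If $\chi$ has $p$-power order and $\chi(D)=0$, then $\chi$ maps $D$ bijectively onto $\mu_p$. In particular, $\chi(x)\in\mu_p\setminus\{1\}$.

Let $\chi_1$ be a nontrivial character of $\mathbb Z^d/M\mathbb Z^d$, a group of order $p$. It is not injective on $D$, so $\chi_1(D)\ne0$. Also $\chi_1(x)$ generates $\mu_p$.

Given $\chi_{k-1}$ with $k\ge2$, extend the character $\chi_{k-1}\circ M^{-1}$ of $M\mathbb Z^d$ to a character $\chi$ of $\mathbb Z^d$. Each of the $p$ characters $\chi\chi_1^i$, $0\le i<p$, satisfies $(\chi\chi_1^i)\circ M=\chi_{k-1}$. They take $p$ different values at $x$, so one of them takes a value outside $\mu_p\setminus\{1\}$. Call it $\chi_k$.

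The character $\chi_k$ is trivial on $M^k\mathbb Z^d$, so its order divides $p^k$. By the observation above, $\chi_k(D)\ne0$. The resulting infinite sequence contradicts Lemma 8. ∎

## References

[AH] L.-X. An, T.-T. He, *Translational self-affine tiles in $\mathbb R^n$*, arXiv:2610.16340 (2026).

[CM] E. M. Coven, A. Meyerowitz, *Tiling the integers with translates of one finite set*, J. Algebra 212 (1999), 161–174.

[He] G. A. Hedlund, *Endomorphisms and automorphisms of the shift dynamical system*, Math. Systems Theory 3 (1969), 320–375.

[HL] X.-G. He, K.-S. Lau, *Characterization of tile digit sets with prime determinants*, Appl. Comput. Harmon. Anal. 16 (2004), 159–173.

[Ho] J. Honkala, *Unique representation in number systems and L codes*, Discrete Appl. Math. 4 (1982), 229–232.

[JC] P. Jeavons, M. Cooper, *Tractable constraints on ordered domains*, Artificial Intelligence 79 (1995), 327–339.

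[Ke] R. Kenyon, *Self-replicating tilings*, in Symbolic Dynamics and Its Applications, Contemp. Math. 135, AMS, 1992.

[KL] I. Kirat, K.-S. Lau, *Classification of integral expanding matrices and self-affine tiles*, Discrete Comput. Geom. 28 (2002), 49–73.

[Kl] D. A. Klarner, *An algorithm to determine when certain sets have 0-density*, J. Algorithms 2 (1981), 31–43.

[KPT] S. V. Konyagin, V. Yu. Protasov, A. L. Talambutsa, *Unique expansions in number systems via refinement equations*, arXiv, February 2025.

[Li] J.-L. Li, *Digit sets of integral self-affine tiles with prime determinant*, Studia Math. 177 (2006), 183–194.

[LiR] Q. Li, H. Rao, *Characterization of self-affine tile digit sets on $\mathbb R^n$*, arXiv:2401.10574 (2024).

[LLR1] C.-K. Lai, K.-S. Lau, H. Rao, *Spectral structure of digit sets of self-similar tiles on $\mathbb R^1$*, Trans. Amer. Math. Soc. 365 (2013), 3831–3850.

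[LLR2] C.-K. Lai, K.-S. Lau, H. Rao, *Classification of tile digit sets as product-forms*, Trans. Amer. Math. Soc. 369 (2017), 623–644; arXiv:1305.0202.

[LR] K.-S. Lau, H. Rao, *On one-dimensional self-similar tilings and $pq$-tiles*, Trans. Amer. Math. Soc. 355 (2003), 1401–1414.

[LW1] J. C. Lagarias, Y. Wang, *Self-affine tiles in $\mathbb R^n$*, Adv. Math. 121 (1996), 21–49.

[LW2] J. C. Lagarias, Y. Wang, *Integral self-affine tiles in $\mathbb R^n$. I. Standard and nonstandard digit sets*, J. London Math. Soc. 54 (1996), 161–179.

[Ne] D. J. Newman, *Tesselation of integers*, J. Number Theory 9 (1977), 107–111.

[Pra] J. Prajapati, *Coven–Meyerowitz T2 necessity through coprime stripe collapse*, arXiv:2609.22280 (2026).

[Pro] V. Yu. Protasov, *Refinement equations with nonnegative coefficients*, J. Fourier Anal. Appl. 6 (2000), 55–78.

[Sa] A. D. Sands, *On Keller's conjecture for certain cyclic groups*, Proc. Edinburgh Math. Soc. 22 (1979), 17–21.
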